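\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\qexists}{\textsf{Exists}}
\newcommand{\qcount}{\textsf{Count}}
\newcommand{\qreport}{\textsf{Report}}

\title{Simple Gapped Indexing for Consecutive Occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gapped index for consecutive occurrences stores a string of length $n$. Given patterns $P_1$ and $P_2$ and a range $[\alpha,\beta]$, it finds the places where $P_1$ is followed by $P_2$ at a distance in $[\alpha,\beta]$, with neither pattern occurring in between. Bille, G{\o}rtz, Pedersen, and Steiner showed that in near-linear space such pairs can be counted in $\widetilde O(|P_1|+|P_2|+n^{2/3})$ time, and that $\occ\ge1$ of them can be reported in $\widetilde O(|P_1|+|P_2|+n^{2/3}\occ^{1/3})$ time. We give a short proof of their theorem. The idea is to precompute only those pairs that do not depend on where the suffix array ranges of the patterns start and end within a block. Counting then needs no correction step, and reporting needs no recursion. The proof also saves a factor $\log n$ in either the time or the space for reporting.
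\end{abstract}

\section{Introduction}
A string index stores a string $S$ so that the occurrences of a query pattern can be detected, counted, or listed without scanning $S$. In \emph{gapped indexing for consecutive occurrences}, a query has two patterns and asks for neighboring occurrences of them whose distance lies in a given range. Merging the two lists of occurrences answers such a query, but it can take linear time even when the answer is empty.

Bille, G{\o}rtz, Pedersen, and Steiner~\cite{BGPS} introduced the problem and obtained sublinear query time in near-linear space. Their counting structure clusters the suffix tree, looks up a precomputed count, and corrects it. Their reporting structure searches recursively through a hierarchy of induced suffix trees, each with its own counting structure. In this paper we derive both results from one observation about blocks of the suffix array.

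\subsection{Setup and Results}
Let $S$ have length $n\ge2$. A \emph{consecutive occurrence} of patterns $P_1$ and $P_2$ is a pair of positions $(i,j)$ with $i<j$ such that $P_1$ occurs at $i$, $P_2$ occurs at $j$, and neither occurs at a position strictly between them. Its \emph{distance} is $j-i$. Given a gap range $[\alpha,\beta]$, we call it \emph{valid} if $\alpha\le j-i\le\beta$, and we write $\occ$ for the number of valid pairs. The queries are:
\begin{itemize}
\item $\qexists(P_1,P_2,\alpha,\beta)$: decide whether $\occ>0$.
\item $\qcount(P_1,P_2,\alpha,\beta)$: compute $\occ$.
\item $\qreport(P_1,P_2,\alpha,\beta)$: list the valid pairs.
\end{itemize}
We work on a word RAM with $\Theta(\log n)$-bit words and measure space in words. All query times are worst case.

\begin{theorem}\label{thm:main}
For every string of length $n$ and every constant $\epsilon>0$, there is
\begin{enumerate}[(i)]
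\item a data structure of size $O(n)$ that answers $\qexists$ and $\qcount$ in $O(|P_1|+|P_2|+n^{2/3}\log^\epsilon n)$ time, and
\item a data structure of size $O(n\log n)$ that answers $\qreport$ in $O(|P_1|+|P_2|+n^{2/3}(1+\occ)^{1/3}\log\log n)$ time.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{BGPS}, except that their reporting bound has $\log n\log\log n$ where ours has $\log\log n$. (They write $\occ^{1/3}$ and leave the cost of an empty answer implicit.) Changing one threshold lets us save the logarithm in the space instead.

\begin{theorem}\label{thm:linear}
For every string of length $n$ and every constant $\epsilon>0$, there is a data structure of size $O(n)$ that answers $\qreport$ in $O(|P_1|+|P_2|+n^{2/3}(1+\occ)^{1/3}\log^{1/3+\epsilon}n)$ time.
\end{theorem}

\subsection{Techniques}
We cut the suffix array into at most $r$ blocks. The \emph{type} of a pattern is the pair of blocks in which its range starts and ends, and only $O(r)$ types arise. A query marks all text positions in the end blocks of its two ranges, and also every $r$th position of $S$. The consecutive occurrences that touch one of these $O(n/r)$ marks are found directly. The others have distance less than $r$ and are determined by the two types, so a table with $O(r^3)$ entries counts them.

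It is essential that we mark the \emph{whole} end blocks, including positions where neither pattern occurs. The marks are then known at preprocessing time, and we can leave every pair that touches one out of the table. As a result, each table entry used by a query describes a subset of the true answer, and hence at most $\occ$ pairs. For reporting it therefore suffices to store the small entries as explicit lists and to choose $r$ according to $\occ$.

In contrast, the tables of~\cite{BGPS} include \emph{false occurrences}, which must be found and subtracted, and whose number is bounded by the cluster size rather than by $\occ$. Our proof does without this correction. It also does without the tree clustering and its case analysis, the induced suffix tree decomposition, and the recursion with its analysis by H\"older's inequality. The only tools we cite are the suffix tree and a range successor structure, both of which are also black boxes in~\cite{BGPS}.

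\subsection{Related Work}
The closest work is~\cite{BGPS}, and our comparisons refer to its arXiv version. We keep three of its ideas: finding single consecutive occurrences by range successor queries, catching long ones at regularly spaced text positions, and tabulating short ones by distance. The recursion that we avoid goes back to the set intersection structure of Cohen and Porat~\cite{CP}.

We also borrow from top-$k$ document retrieval, as developed by Hon, Shah, Thankachan, and Vitter~\cite{HSTV}. They sample the suffix array at regular intervals, treat the ends of a range at query time, and store longer answer lists for coarser samples, with one sample for each power of two. What we add is the choice of pairs to tabulate (Lemma~\ref{lem:clean}), which makes this scheme work for consecutive occurrences with arbitrary gap ranges.

For a single pattern, Navarro and Thankachan~\cite{NT} solved the reporting problem in optimal time, and Bals et al.~\cite{BCLPV} and Pissis and Thankachan~\cite{PT} recently studied counting. For two patterns, later work treats compressed strings~\cite{GGSS} and pairs that need not be consecutive~\cite{BGLPRS}. We know of no earlier proof of the bounds of~\cite{BGPS} other than the original one.

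\subsection{Outline}
Section~\ref{sec:prelim} states the two tools. Sections~\ref{sec:count} and~\ref{sec:report} prove parts (i) and (ii) of Theorem~\ref{thm:main}, and Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings.}
The positions of $S$ are $0,\dots,n-1$, and a pattern \emph{occurs at} $i$ if it is a prefix of the suffix starting at $i$. The \emph{suffix array} $\SA[0,n-1]$ lists the positions in the lexicographic order of their suffixes. The indices $k$ such that $P$ occurs at $\SA[k]$ form an interval, denoted $\range(P)$. A suffix tree with perfect hashing takes $O(n)$ space and returns $\range(P)$ in $O(|P|)$ time~\cite{Weiner,FKS}. If a query pattern has an empty range, then the answer is empty, so from now on all patterns occur in $S$.

A family of sets is \emph{laminar} if any two members are nested or disjoint. The ranges of patterns are laminar: if two patterns occur at the same position, then one is a prefix of the other. A laminar family of nonempty subsets of an $m$-element set has at most $2m$ members. Indeed, once all singletons are added, its inclusion forest has $m$ leaves and no node with exactly one child.

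\paragraph{Orthogonal range successor.}
Given an interval $[a,b]$ and an integer $x$, a \emph{range successor query} returns the smallest value greater than $x$ in $\SA[a,b]$, if there is one. For any permutation of $n$ elements, such queries can be answered in $O(\log^\epsilon n)$ time with $O(n)$ space, for any constant $\epsilon>0$~\cite{NN}, or in $O(\log\log n)$ time with $O(n\log\log n)$ space~\cite{Zhou}. A second copy, built on the values $n-1-\SA[k]$, answers predecessor queries. We write $\rho$ for the query time of the structure in use.

Thus, given $\range(P)$, we can find the nearest occurrence of $P$ on either side of a position $x$ in $O(\rho)$ time. Asking for the successor of $x-1$ also tells us whether $P$ occurs at $x$.

\section{Existence and Counting}\label{sec:count}
We first split the consecutive occurrences into those that we find at query time and those that we precompute. We then give the data structure and the query algorithm.

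\subsection{Marked and Clean Occurrences}
A pair $(i,j)$ \emph{touches} a position $x$ if $i\le x\le j$.

\begin{lemma}\label{lem:probe}
At most two consecutive occurrences of $P_1$ and $P_2$ touch a given position $x$. Given the ranges of the two patterns, they can be found in $O(\rho)$ time.
\end{lemma}
\begin{proof}
Let $U$ be the set of positions where $P_1$ or $P_2$ occurs. The consecutive occurrences are exactly the pairs $i<j$ of neighbors in $U$ with $P_1$ at $i$ and $P_2$ at $j$. Find the nearest elements $u<x$ and $v>x$ of $U$ by querying both ranges. The pairs of neighbors that touch $x$ are $(u,x)$ and $(x,v)$ if $x\in U$, and $(u,v)$ otherwise, where we omit a pair if an endpoint does not exist. For each of them, test whether $P_1$ occurs at the left endpoint and $P_2$ at the right.
\end{proof}

Fix an integer $r$ with $1\le r\le n^{1/3}$ and let $\tau=\lceil n/r\rceil$. We assign the position $\SA[k]$ to \emph{block} $\lfloor k/\tau\rfloor$. There are at most $r$ blocks, each with at most $\tau$ positions. The \emph{type} of a pattern with range $[a,b]$ is $(\lfloor a/\tau\rfloor,\lfloor b/\tau\rfloor)$, and these two blocks are the \emph{end blocks} of the type. Only pairs that arise from some pattern count as types.

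\begin{lemma}\label{lem:types}
There are at most $3r$ types.
\end{lemma}
\begin{proof}
At most $r$ types have the form $(p,p)$. If $P$ has type $(p,q)$ with $p<q$, then the type is determined by the nonempty set
\[
\{p+1,\dots,q\}=\{h : h\tau-1\in\range(P)\text{ and }h\tau\in\range(P)\}\subseteq\{1,\dots,r\}.
\]
Nested ranges give nested sets, and disjoint ranges give disjoint sets. So these sets form a laminar family, and there are at most $2r$ of them.
\end{proof}

Let $P_1$ and $P_2$ have types $s$ and $t$. Define the set of \emph{marks}
\[
X_r(s,t)=\{x\in[0,n-1] : r\text{ divides }x,\text{ or }x\text{ belongs to an end block of }s\text{ or of }t\}.
\]
It has at most $5\tau$ elements. A pair of positions $i<j$ is \emph{marked} if it touches a mark, and \emph{clean} otherwise.

\begin{lemma}\label{lem:clean}
The set of clean consecutive occurrences of $P_1$ and $P_2$ depends only on the types $s$ and $t$. All its members have distance less than $r$.
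\end{lemma}
\begin{proof}
The marks, and hence the clean pairs, depend only on $s$ and $t$. Let $(i,j)$ be a clean pair. Since $[i,j]$ contains no multiple of $r$, we have $j-i<r$.

Let $s=(p,q)$ and $x\in[i,j]$. As $x$ is not a mark, its block is neither $p$ nor $q$. Hence $P_1$ occurs at $x$ if and only if the block of $x$ lies strictly between $p$ and $q$. The same holds for $P_2$ and $t$. The types thus determine all occurrences of both patterns in $[i,j]$, and these determine whether $(i,j)$ is a consecutive occurrence.
\end{proof}

We may therefore write $C_r(s,t,d)$, for $1\le d<r$, for the set of clean consecutive occurrences of distance $d$ of any two patterns with types $s$ and $t$. The set of valid pairs of a query is then the disjoint union
\begin{equation}\label{eq:split}
\{\text{marked valid pairs}\}\ \sqcup \bigsqcup_{d\in[\alpha,\beta]\cap[1,r-1]} C_r(s,t,d).
\end{equation}

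\subsection{Data Structure}
Set $r=\lfloor n^{1/3}\rfloor$. We store:
\begin{itemize}
\item The suffix tree, the suffix array, and the linear-space range successor structure.
\item An $r\times r$ array that assigns consecutive numbers to the types.
\item A table, indexed by these numbers, that holds $|C_r(s,t,d)|$ for all types $s,t$ and all $1\le d<r$.
\end{itemize}

\paragraph{Space Analysis.}
By Lemma~\ref{lem:types}, the table has at most $9r^3\le9n$ entries. The other parts also take $O(n)$ space.

\subsection{Query Algorithm}\label{sec:countquery}
To answer $\qcount$, and with it $\qexists$, we do the following.
\begin{enumerate}
\item Find the ranges of $P_1$ and $P_2$, and compute their types $s$ and $t$.
\item List $X_r(s,t)$, reading the end blocks from the suffix array, and apply Lemma~\ref{lem:probe} to each mark. Keep the valid pairs and remove duplicates.
\item Return the number of these pairs plus the sum of $|C_r(s,t,d)|$ over $d\in[\alpha,\beta]\cap[1,r-1]$.
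\end{enumerate}

\paragraph{Correctness.}
Step 2 yields exactly the marked valid pairs, so step 3 returns $\occ$ by~\eqref{eq:split}.

\paragraph{Time Analysis.}
The analysis holds for every $1\le r\le n^{1/3}$. Step 2 finds at most $10\tau$ pairs in $O(\tau\rho)$ time. A consecutive occurrence is determined by its left endpoint, so we can remove duplicates by a two-pass radix sort on left endpoints in $O(\tau+\sqrt n)$ time. Step 3 takes $O(r)$ time. Since $\tau\ge n^{2/3}$, the total is
\begin{equation}\label{eq:time}
O\bigl(|P_1|+|P_2|+\rho\, n/r\bigr).
\end{equation}
With $r=\lfloor n^{1/3}\rfloor$ and $\rho=O(\log^\epsilon n)$, this proves Theorem~\ref{thm:main}(i).

\section{Reporting}\label{sec:report}
Every set in~\eqref{eq:split} has at most $\occ$ elements. We use the counting structure to learn $\occ$, and then choose $r$ so small that all sets of this size can be stored explicitly.

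\subsection{Data Structure}
We store:
\begin{itemize}
\item The structure of Section~\ref{sec:count}, now with the range successor structure for which $\rho=O(\log\log n)$.
\item For each power of two $r$ with $1\le r\le n^{1/3}$, the numbering of the types for $r$ and a table $L_r$. The entry $L_r(s,t,d)$ points to a list of the pairs in $C_r(s,t,d)$ if $|C_r(s,t,d)|\le n/r^3$, and is null otherwise.
\end{itemize}

\paragraph{Space Analysis.}
The table $L_r$ has at most $9r^3$ entries, so together with its lists it takes $O(r^3(1+n/r^3))=O(n)$ space. There are $O(\log n)$ tables, and the rest takes $O(n\log\log n)$ space. The total is $O(n\log n)$.

\subsection{Query Algorithm}
Compute $\occ$ by a $\qcount$ query, and stop if it is zero. Otherwise, let $r$ be the largest power of two with $r^3\cdot\occ\le n$. Valid pairs have distinct left endpoints, so $1\le\occ\le n$ and hence $1\le r\le n^{1/3}$. Run steps 1 and 2 of Section~\ref{sec:countquery} with this $r$ and output the pairs found. Then output the lists $L_r(s,t,d)$ for $d\in[\alpha,\beta]\cap[1,r-1]$.

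\paragraph{Correctness.}
For each such $d$, all pairs in $C_r(s,t,d)$ are valid. Hence $|C_r(s,t,d)|\le\occ\le n/r^3$, and the list is stored. By~\eqref{eq:split}, we output exactly the valid pairs, each of them once.

\paragraph{Time Analysis.}
Reading the lists takes $O(r+\occ)=O(n/r)$ time. The maximality of $r$ gives $(2r)^3\occ>n$, that is,
\[
n/r<2n^{2/3}\occ^{1/3}.
\]
By~\eqref{eq:time}, the whole query, including the count, takes $O(|P_1|+|P_2|+\rho\,n^{2/3}(1+\occ)^{1/3})$ time. With $\rho=O(\log\log n)$, this proves Theorem~\ref{thm:main}(ii).

\section{Reporting in Linear Space}\label{sec:linear}
Let $\lambda=\lceil\log_2 n\rceil$. We modify Section~\ref{sec:report} as follows.

\paragraph{Data Structure.}
Use the linear-space range successor structure, and store $C_r(s,t,d)$ only if its size is at most $n/(\lambda r^3)$. The table $L_r$ now takes $O(r^3+n/\lambda)$ space. Over the $O(\lambda)$ powers of two $r\le n^{1/3}$, the first terms form a geometric series with sum $O(n)$, and the second terms also sum to $O(n)$.

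\paragraph{Query Algorithm.}
If $1\le\occ\le n/\lambda$, use the largest power of two $r$ with $\lambda r^3\occ\le n$. Every required list has length at most $\occ\le n/(\lambda r^3)$ and is therefore stored. If $\occ>n/\lambda$, use $r=1$. Then every position is a mark and no list is required.

\paragraph{Analysis.}
In both cases $\occ\le n/r<2n^{2/3}(\lambda\,\occ)^{1/3}$. Theorem~\ref{thm:linear} follows from~\eqref{eq:time} with $\rho=O(\log^\epsilon n)$.

\section{Conclusion}
Both counting and reporting follow from the partition~\eqref{eq:split}, and a single index of linear size meets all the query bounds in the main theorem of~\cite{BGPS}. Our proof does not improve the exponent $2/3$, which comes from tabulating two types and a distance. Bille et al.\ separately show that, under the Strong SetDisjointness Conjecture, near-linear space rules out any exponent below $1/2$. Their question of whether this gap can be closed is not settled here.

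\end{document}
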